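\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\dom}[1]{\mathsf{dom}(#1)}
\newcommand{\adom}[1]{\mathsf{adom}(#1)}
\newcommand{\facts}[1]{\mathsf{facts}(#1)}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Characterization of Finite Axiomatizability\\
by Disjunctive Existential Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disjunctive existential rules are a standard language for database constraints and ontologies. Calautti, Console and Pieris determined their expressive power: a collection of relational structures is finitely axiomatizable by rules with at most $n$ universal variables, $m$ existential variables per disjunct, and $\ell$ disjuncts iff it is critical, closed under repairable direct products, and diagrammatically $(n,m,\ell)$-compatible. Their proof uses the disjunctive chase in one direction, and a three-step passage through dependencies with equality in the other. We give a short, self-contained proof of the same theorem that needs neither. A repair of a direct product is written down explicitly, and a diagram is turned directly into a rule by one product with a critical structure. The same argument gives the characterizations of linear and guarded rules, and it remains valid over finite structures.
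\end{abstract}

\section{Introduction}\label{sec:introduction}

The expressive power of a logical language can be described without reference to its syntax, by listing properties that hold for exactly those collections of structures that the language can axiomatize. The proof of such a characterization has two parts. One checks that the models of any set of axioms have the listed properties, and one recovers axioms from a collection about which only those properties are known. This paper simplifies both parts for disjunctive existential rules.

\subsection{Characterizations for Rule-based Languages}

Makowsky and Vardi~\cite{MV86} characterized axiomatizability by full dependencies, which have no existential quantifiers. Later, ten Cate and Kolaitis~\cite{tCK09} treated schema-mapping languages, and Console, Kolaitis and Pieris~\cite{CKP21} treated arbitrary existential rules. Related preservation theorems are due to Zhang, Zhang and Jiang~\cite{ZZJ20}.

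The survey~\cite{KP24} describes the usual plan for recovering the axioms. Robinson's method of diagrams first gives an axiomatization in a larger language, whose sentences have disjunctions and equalities in their conclusions. The unwanted disjuncts are then removed by the product argument of McKinsey~\cite{McK43}.

\subsection{Disjunctive Existential Rules}

Calautti, Console and Pieris~\cite{CCP25} extended this line of work to rules with disjunctive heads. Their main theorem (Theorem~\ref{the:main} below) characterizes finite axiomatizability by criticality, closure under repairable direct products, and diagrammatic compatibility, with exact control of the numbers of variables and disjuncts. Theirs is the only earlier proof that we know of. We prove the theorem with the same definitions and parameters, and without using any external result. There are two simplifications.

\begin{itemize}
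\item \emph{No chase.} To repair the product of two models, \cite{CCP25} builds a possibly infinite disjunctive chase tree and selects a branch by the universality theorem for the chase. We observe that there is nothing to search for: adding to the product \emph{every} fact whose projection holds in the first factor already gives a model (Lemma~\ref{lem:repair}).

\item \emph{No intermediate language.} To recover the rules, \cite{CCP25} follows the plan above. It axiomatizes the collection by dependencies whose heads may contain equalities or be empty, then removes those that mix equalities with atoms, and finally removes those with only equalities. We show directly that a diagram with no model in the collection gives a rule that holds throughout the collection (Lemma~\ref{lem:rule}). This one lemma replaces the auxiliary language and all three steps.
\end{itemize}
Since the body of the rule is read off the diagram, the linear and guarded characterizations of~\cite{CCP25} need no further lemmas. Since the repair adds no elements, the proof also works over finite structures.

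The ingredients are not new. The two routine lemmas, Lemmas~\ref{lem:critical} and~\ref{lem:compatible}, are proved as in~\cite{CCP25}. Pairing two assignments in a repairable product and projecting back is the idea of Step~2 of their proof, and descends from~\cite{McK43}. Lemma~\ref{lem:repair} rests on the familiar invariance of equality-free sentences under strict surjective homomorphisms; see~\cite{CDJ96}, the use of this invariance to remove equality in~\cite{ZZJ20}, and the related duplicating extensions of~\cite{MV86,CKP21}. Our contribution is to notice that this invariance supplies the repair, and that the product argument can be applied to the diagram itself, with a critical second factor.

\section{Preliminaries}\label{sec:preliminaries}

We work in the setting of~\cite{CCP25}. Fix a countably infinite set $\mathbf{C}$ of constants and a finite schema, i.e., a finite set of relation symbols of positive arity.

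\paragraph{Relational Structures.}
A \emph{structure} $I$ consists of a domain $\dom{I}\subseteq\mathbf{C}$, possibly empty or infinite, and a set $\facts{I}$ of \emph{facts} $R(\bar c)$ over that domain. The elements that occur in facts form the \emph{active domain} $\adom{I}$. We write $K\subseteq I$ for $\facts{K}\subseteq\facts{I}$, and $K\preceq I$ if $K$ is the substructure of $I$ induced by a subset of $\dom{I}$. Functions act on atoms and facts argument by argument. A \emph{homomorphism} $h:I\ra J$ is a function $\dom{I}\ra\dom{J}$ with $h(\facts{I})\subseteq\facts{J}$.

\paragraph{Disjunctive Existential Rules.}
We identify a conjunction with the set of its atoms. A \emph{disjunctive existential rule} (dexr) is a sentence, without constants or equality, of the form
\[
\sigma\ =\ \forall\bar x\,\Big(\phi\ \ra\ \bigvee_{i=1}^{k}\exists\bar z_i\,\psi_i\Big),\qquad k\geq 1.
\]
The \emph{body} $\phi$ is a possibly empty conjunction of atoms whose variables are exactly $\bar x$. Each $\psi_i$ is a non-empty conjunction of atoms, and $\bar z_i$ lists its variables outside $\bar x$. We call $\sigma$ an \emph{$(n,m,\ell)$-dexr} if $|\bar x|\leq n$, $|\bar z_i|\leq m$ for all $i$, and $k\leq\ell$. Up to renaming variables and deleting repeated disjuncts, there are finitely many such rules, because there are finitely many atoms on $n+m$ variables.

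A \emph{match} of $\sigma$ in $I$ is a function $h:\bar x\ra\dom{I}$ with $h(\phi)\subseteq\facts{I}$; if $\phi$ is empty, the empty function is the only match. A match is a \emph{violation} if it has no extension that maps some $\psi_i$ into $\facts{I}$. Thus $I\models\sigma$ iff $\sigma$ has no violation in $I$.

\paragraph{Finite Axiomatizability.}
All collections of structures are closed under isomorphisms. As usual, a structure whose elements are pairs is identified with a copy over $\mathbf{C}$. A collection is \emph{finitely axiomatizable} by a class of rules if it consists of the models of some finite set of rules from that class.

\section{Model-theoretic Properties}\label{sec:properties}

We recall the three properties used in~\cite{CCP25}, and prove for each that it is necessary.

\subsection{Criticality}

\begin{definition}
A finite non-empty structure is \emph{critical} if it contains every fact over its domain. A collection is \emph{critical} if it contains a critical structure with $\kappa$ elements for every integer $\kappa>0$.
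\end{definition}

\begin{lemma}\label{lem:critical}
The collection of models of a set of dexrs is critical.
\end{lemma}

\begin{proof}
In a critical structure, extend a match by giving the variables $\bar z_1$ arbitrary values. The extension maps $\psi_1$ to facts.
\end{proof}

\subsection{Closure Under Repairable Direct Products}

The \emph{direct product} $I\otimes J$ has domain $\dom{I}\times\dom{J}$. Its facts are those whose first projection is a fact of $I$ and whose second projection is a fact of $J$. Let $\pi$ denote the first projection.

\begin{definition}
A structure $L$ is a \emph{repairable direct product} of $I$ and $J$ if $I\otimes J\subseteq L$ and $\pi$ extends to a homomorphism $L\ra I$. A collection $\C$ is \emph{closed under repairable direct products} if it contains such an $L$ for all $I,J\in\C$.
\end{definition}

\begin{lemma}\label{lem:repair}
The collection of models of a set $\Sigma$ of dexrs is closed under repairable direct products.
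\end{lemma}

\begin{proof}
Let $I,J\models\Sigma$. If $\dom{J}=\emptyset$, take $L=I\otimes J=J$. Otherwise, fix $b\in\dom{J}$, and define $L$ on the domain $\dom{I}\times\dom{J}$ by
\[
R(\bar t)\in\facts{L}\quad\iff\quad R(\pi(\bar t))\in\facts{I}. \tag{$\dagger$}
\]
Then $I\otimes J\subseteq L$ and $\pi:L\ra I$ is a homomorphism. To see that $L\models\Sigma$, let $h$ be a match of $\sigma\in\Sigma$ in $L$. Then $\pi\circ h$ is a match in $I$, so for some $i$ it has an extension $g$ to $\bar z_i$ with $g(\psi_i)\subseteq\facts{I}$. Extend $h$ to $h'$ by $h'(z)=(g(z),b)$ for $z\in\bar z_i$. Since $\pi\circ h'=g$, we get $h'(\psi_i)\subseteq\facts{L}$ from~$(\dagger)$.
\end{proof}

\begin{example}\label{exa:chase}
The rules $R(x)\ra S(x)\vee T(x)$ and $S(x)\ra\exists y\,(E(x,y)\wedge S(y))$ have one-element models $I$ and $J$ with facts $\{R(a),S(a),E(a,a)\}$ and $\{R(b),T(b)\}$, respectively. Their product has the single fact $R((a,b))$ and is not a model. The only branch of its chase that maps to $I$ chooses $S$ and then builds an infinite $E$-path. The repair $(\dagger)$ is just a copy of $I$.
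\end{example}

\subsection{Diagrammatic Compatibility}

\paragraph{Relative Diagrams.}
Let $K\subseteq I$ be finite with $\dom{K}=\adom{K}$. Let $G$ be a set of at most $\ell$ conjunctions of atoms with arguments in $\dom{K}\cup\{y_1,\ldots,y_m\}$, such that $I\not\models\exists\bar y\,\gamma$ for each $\gamma\in G$. Here $\bar y$ lists the variables of $\gamma$; note that $\gamma$ cannot be empty. The sentence
\[
\Delta^I_{K,G}\ =\ \bigwedge_{\alpha\in\facts{K}}\alpha\ \wedge\bigwedge_{\substack{c,d\in\dom{K}\\ c\neq d}}\neg(c=d)\ \wedge\ \bigwedge_{\gamma\in G}\neg\exists\bar y\,\gamma
\]
is an \emph{$(m,\ell)$-diagram of $K$ relative to $I$}. Constants denote themselves, so for every structure $J$,
\[
J\models\Delta^I_{K,G}\quad\iff\quad K\subseteq J\ \text{ and }\ J\not\models\exists\bar y\,\gamma\ \text{ for all }\gamma\in G.
\]
If moreover $K\preceq I$ and $|\dom{K}|\leq n$, we call $\Delta^I_{K,G}$ an \emph{$(n,m,\ell)$-diagram of $I$}.

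\paragraph{The Property.}
The third property requires $\C$ to contain every structure all of whose $(n,m,\ell)$-diagrams have models in $\C$. We state it in contrapositive form.

\begin{definition}\label{def:compatible}
A collection $\C$ is \emph{diagrammatically $(n,m,\ell)$-compatible} if every structure $I\notin\C$ has an $(n,m,\ell)$-diagram with no model in $\C$.
\end{definition}

\begin{lemma}\label{lem:compatible}
The collection of models of a set $\Sigma$ of $(n,m,\ell)$-dexrs is diagrammatically $(n,m,\ell)$-compatible.
\end{lemma}

\begin{proof}
Suppose that $I\not\models\Sigma$, and let $h$ be a violation of some $\sigma\in\Sigma$ in $I$. Let $K\preceq I$ be induced by $h(\bar x)$. It has at most $n$ elements, and each occurs in $h(\phi)\subseteq\facts{K}$. Let $G$ consist of $\psi_1,\ldots,\psi_k$, with $\bar x$ replaced by $h(\bar x)$ and each $\bar z_i$ renamed into $y_1,\ldots,y_m$. As $h$ is a violation, $\Delta^I_{K,G}$ is an $(n,m,\ell)$-diagram of $I$. In any model of this diagram, $h$ is again a violation of $\sigma$. Hence no model of $\Sigma$ satisfies it.
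\end{proof}

\section{Finite Axiomatizability by Disjunctive Existential Rules}\label{sec:main}

\begin{theorem}[Calautti, Console and Pieris~\cite{CCP25}]\label{the:main}
Let $n,m\geq 0$ and $\ell>0$ be integers with $n+m>0$. The following conditions on a collection $\C$ of structures are equivalent:
\begin{enumerate}
\item $\C$ is finitely axiomatizable by $(n,m,\ell)$-dexrs.
\item $\C$ is critical, closed under repairable direct products, and diagrammatically $(n,m,\ell)$-compatible.
\end{enumerate}
\end{theorem}

Lemmas~\ref{lem:critical}, \ref{lem:repair} and~\ref{lem:compatible} give $(1)\Rightarrow(2)$.

\subsection{Proving the Direction $(2)\Rightarrow(1)$}\label{sec:converse}

With a diagram $\Delta^I_{K,G}$ such that $G\neq\emptyset$, associate the rule
\[
\sigma_{K,G}\ =\ \Big(\bigwedge_{\alpha\in\facts{K}}\alpha\ \ra\ \bigvee_{\gamma\in G}\exists\bar y\,\gamma\Big),
\]
in which the elements of $\dom{K}$ are read as universally quantified variables. Each of them occurs in the body, since $\dom{K}=\adom{K}$. So $\sigma_{K,G}$ is a dexr, and its matches in a structure $A$ are the homomorphisms $K\ra A$. The identity on $\dom{K}$ is a violation of $\sigma_{K,G}$ in $I$.

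Up to renaming, a model of the diagram is the same thing as a structure with an \emph{injective} violation of $\sigma_{K,G}$. The point of the next lemma is that a product with a critical structure makes any violation injective.

\begin{lemma}\label{lem:rule}
Let $\C$ be critical and closed under repairable direct products. If a diagram $\Delta^I_{K,G}$ has no model in $\C$, then $G\neq\emptyset$ and every member of $\C$ satisfies $\sigma_{K,G}$.
\end{lemma}

\begin{proof}
Choose a critical $B\in\C$ with $\dom{K}\subseteq\dom{B}$. Then $K\subseteq B$. As $B$ is not a model of the diagram, $G\neq\emptyset$.

Suppose that $h:K\ra A$ is a violation of $\sigma_{K,G}$ in some $A\in\C$. Let $L\in\C$ be a repairable direct product of $A$ and $B$, with a homomorphism $p:L\ra A$ extending $\pi$. The map $c\mapsto(h(c),c)$ is an injective homomorphism from $K$ to $A\otimes B$, hence to $L$, and $p$ sends $(h(c),c)$ to $h(c)$. Rename the elements of $L$ so that $(h(c),c)$ becomes $c$, for each of the finitely many $c\in\dom{K}$. We still have $L\in\C$, and now $K\subseteq L$ and $p$ extends $h$.

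Since $L$ is not a model of the diagram, $L\models\exists\bar y\,\gamma$ for some $\gamma\in G$. Applying $p$ to the witnesses for $\bar y$ gives an extension of $h$ that maps $\gamma$ into $\facts{A}$. This contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Let $\Sigma$ be the set of $(n,m,\ell)$-dexrs that hold in every member of $\C$; as noted in Section~\ref{sec:preliminaries}, we may take it to be finite. Every member of $\C$ is a model of $\Sigma$. If $I\notin\C$, then by compatibility some $(n,m,\ell)$-diagram $\Delta^I_{K,G}$ has no model in $\C$. By Lemma~\ref{lem:rule}, the $(n,m,\ell)$-dexr $\sigma_{K,G}$ is defined and belongs to $\Sigma$. It is violated in $I$, so $I\not\models\Sigma$.
\end{proof}

\subsection{Two Consequences of the Proof}

\paragraph{Ordinary Products Suffice.}
In Theorem~\ref{the:main}, closure under repairable direct products can be replaced by the condition that $A\otimes B\in\C$ whenever $A\in\C$ and $B$ is critical. The condition is necessary because $(\dagger)$ defines the direct product itself when the second factor is critical. It is sufficient because it lets us take $L=A\otimes B$ in the proof of Lemma~\ref{lem:rule}.

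\paragraph{Finite Structures.}
Theorem~\ref{the:main} remains true if ``structure'' means ``finite structure'' in all the definitions. The proof is unchanged, since each of its constructions takes finite structures to finite structures. Example~\ref{exa:chase} shows that repair by the chase does not have this property.

\section{Finite Axiomatizability by Linear and Guarded Rules}\label{sec:guarded}

A set of atoms or facts is \emph{linear} if it has at most one member, and \emph{guarded} if it is empty or one member contains all the arguments that occur in the set. A dexr is linear or guarded if its body is. Two variants of Definition~\ref{def:compatible} are introduced in~\cite{CCP25}, and they differ from it only in which $K$ are allowed. For \emph{linear-diagrammatic} compatibility, the requirement $K\preceq I$ is replaced by ``$K\subseteq I$ and $\facts{K}$ is linear''. For \emph{guarded-diagrammatic} compatibility, it is replaced by ``$K\preceq I$ and $\facts{K}$ is guarded''.

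\begin{theorem}[Calautti, Console and Pieris~\cite{CCP25}]\label{the:guarded}
Let $n,m,\ell$ be as in Theorem~\ref{the:main}. A collection is finitely axiomatizable by linear $(n,m,\ell)$-dexrs iff it is critical, closed under repairable direct products, and linear-diagrammatically $(n,m,\ell)$-compatible. The same holds with ``guarded'' in place of ``linear''.
\end{theorem}

\begin{proof}
For necessity, only the choice of $K$ in Lemma~\ref{lem:compatible} needs attention. If $\phi$ is guarded, then so is $\facts{K}$, which contains $h(\phi)$ and has the same arguments. If $\phi$ is linear, let $K$ instead have domain $h(\bar x)$ and facts $h(\phi)$; the rest of that proof is unaffected.

For sufficiency, argue as in Section~\ref{sec:converse}, keeping in $\Sigma$ only the linear (respectively, guarded) rules. Lemma~\ref{lem:rule} does not assume $K\preceq I$, and $\sigma_{K,G}$ is linear or guarded whenever $\facts{K}$ is.
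\end{proof}

\section{Future Work}\label{sec:future}

The proof of Lemma~\ref{lem:rule} depends on large critical structures, which equality rules and denial constraints can exclude. The extension to those constraints proposed in~\cite{CCP25} therefore calls for a different argument. We have also not addressed the algorithmic question left open there, namely whether guarded dexrs can be rewritten into linear ones, when this is possible, in double-exponential time.

\end{document}
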